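\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\T}{{\mathsf T}}

\begin{document}

\title{Existence and Uniqueness of Hamiltonian Structures\\ for Multidimensional Quasi-Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for a genuinely nonlinear system $u_t=V^\alpha(u)u_\alpha+W(u)$ with irreducible dispersion relation to admit a local Hamiltonian formulation. No bound on the order of the operator or of the Hamiltonian is assumed, and the conditions are checked from $V$ and $W$ by differentiation and linear algebra. The proof shows that every differential operator compatible with the cotangent covering of such a system is automatically of type $1{+}0$, skewadjoint and Poisson, and is unique up to a constant factor. This rigidity extends to reducible dispersion relations with nonvanishing resonant interactions. In particular, the Euler equations of a genuinely nonlinear gas in two or more dimensions have only one local Hamiltonian structure. We also treat two-component systems and the real 3-waves system.

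\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 37K06; 37K10; 35L60
\end{abstract}

\section{Introduction}

An evolutionary system $u_t=X$ for $N$ fields in $D$ space variables is Hamiltonian if $X=P\frac{\delta H}{\delta u}$, where $H$ is a local functional and $P$ is a skewadjoint differential operator whose Schouten bracket $[P,P]$ vanishes. For the first-order quasi-linear systems
\begin{equation}\label{sys}
u^i_t=V^{i\alpha}_k(u)u^k_\alpha+W^i(u),\qquad i=1,\dots,N,
\end{equation}
the classical candidates for $P$ are the operators of type $1{+}0$ of Dubrovin and Novikov \cite{DN83,DN84},
\begin{equation}\label{op}
P^{ij}=g^{ij\alpha}(u)\partial_\alpha+b^{ij\alpha}_k(u)u^k_\alpha+\omega^{ij}(u).
\end{equation}
Much is known about their classification \cite{GOSV,Mokhov,Rizzo} and, in special cases, about their Poisson cohomology \cite{CCS,Casati15,Casati26}.

The inverse problem starts from the system and asks for the operator. Kersten, Krasil'shchik and Verbovetsky \cite{KKV1} showed that a Hamiltonian structure solves a linear equation on the cotangent covering, which we call the compatibility condition. For $D=1$ this condition was made explicit by Vergallo and Vitolo \cite{VV} and by Vergallo \cite{Vergallo}. Hu and Casati \cite[Theorem~3.4]{HC} did so for all $D$, and obtained necessary conditions for \eqref{sys} to be Hamiltonian with an operator \eqref{op}.

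Their result leaves three difficulties. First, the form \eqref{op} is assumed, although first-order systems can have Hamiltonian structures of higher order \cite{FGMN}. Second, the conditions are not sufficient: in general they imply neither the Jacobi identity nor the existence of $H$. Third, they are differential equations for the unknown $g$, $b$, $\omega$, rather than conditions on $V$ and $W$. The closest criterion in terms of the system alone that we know of is due to Bogoyavlenskij and Reynolds \cite{BR}. It concerns first-order operators for nondiagonalizable systems with $D=1$, $N=3$ and $W=0$.

In this paper we remove the three difficulties for all genuinely nonlinear systems with irreducible dispersion relation. For every $D,N\ge2$ this is an open and dense condition on the 1-jet of $V$ at one point, and it leaves $W$ arbitrary. Theorem~\ref{thm:rigid} shows that the compatibility condition alone forces an operator of any order to be a Hamiltonian operator of type $1{+}0$, unique up to a factor. Theorem~\ref{thm:crit} gives necessary and sufficient conditions on $V$ and $W$ for a Hamiltonian formulation to exist. The first theorem holds for a larger class, which allows linear and repeated factors in the dispersion relation and contains gas dynamics.

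We expand the compatibility condition at a constant field and study its resonances. This follows the symbolic method (see \cite{SW}) and the ideas of Zakharov and Schulman \cite{ZS}. The observation that compatibility can imply the Jacobi identity is due to Kersten, Krasil'shchik and Verbovetsky \cite{KKV2}, who deduced it from an argument of Gessler \cite{Gessler} for higher-order evolution equations with nondegenerate symbol. The implication is false in general \cite{Kras}. Our Lemma~\ref{lem:add} is a version of Gessler's argument. The new steps are the treatment of linear factors, the bound on the order, the uniqueness, and the resulting criterion.

\section{Compatible operators and their symbols}

\subsection{The cotangent covering}

Let $U\subset\mathbb R^N$ be open and connected, and let $V^\alpha$, $W$ be real-analytic on $U$. Let $\mathcal A$ be the algebra of differential polynomials, that is, of polynomials in the derivatives $u^i_J$, $|J|\ge1$, with coefficients analytic on $U$. All operators are differential operators of finite order with coefficients in $\mathcal A$, and all densities belong to $\mathcal A$. The \emph{degree} is defined by $\deg u_J=\deg\partial^J=|J|$, so the operators \eqref{op} are those of degree at most one. We write $X=X_1+X_0$, where $X_1=V^\alpha u_\alpha$ and $X_0=W$, and denote by $\ell$ the Fr\'echet derivative of $X$.

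The cotangent covering of \eqref{sys} is the system $u_t=X$, $\psi_t=-\ell^*\psi$. An operator $Q(\psi_1,\dots,\psi_k)$, linear in each covector $\psi_j$ and with values in $\mathcal A^N$, is \emph{compatible} with $X$ if
\begin{equation}\label{comp}
D_t\,Q(\psi_1,\dots,\psi_k)=\ell\,Q(\psi_1,\dots,\psi_k)
\end{equation}
when $u$ and all the $\psi_j$ evolve by the covering. We only need $k=1,2$, and ``operator'' means $k=1$ unless we say ``bilinear''. For $k=1$, condition \eqref{comp} is the one used in \cite{HC}, and reads
\begin{equation}\label{lie}
\Lie_XP:=X(P)-\ell\circ P-P\circ\ell^*=0,
\end{equation}
where $X$ acts on the coefficients of $P$ as an evolutionary vector field. We use four standard facts.
\begin{itemize}
\item[(F1)] If $P$ is Hamiltonian, it is compatible with $P\frac{\delta H}{\delta u}$ for every $H$ \cite{KKV1}.
\item[(F2)] If $P$ and $\tilde P$ are skewadjoint and compatible with $X$, then the bilinear operator $[P,\tilde P]$ is compatible with $X$. Indeed, for a multivector $Q$ condition \eqref{comp} means $[X,Q]=0$, and the graded Jacobi identity applies \cite{KKV1,KKV2}.
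\item[(F3)] If $P$ is compatible with $X$, so is $P^*$. This is the adjoint of \eqref{lie}.
\item[(F4)] If $Q$ is compatible with $X$, its component of highest degree is compatible with $X_1$. This is the part of highest degree of \eqref{comp}.
\end{itemize}
For an operator \eqref{op}, the terms of \eqref{lie} that contain one $\partial_\alpha$ and no derivative of $u$ give
\begin{equation}\label{omega}
V^\alpha\omega-\omega(V^\alpha)^\T=W^kg^\alpha_{,k}-W'g^\alpha-g^\alpha(W')^\T,
\end{equation}
where $W'$ is the Jacobian matrix of $W$ and a comma denotes a derivative in $u$.

\subsection{Expansion at a constant field}\label{sec:exp}

Fix $u_0\in U$ and take it as the origin. Here and in Section~\ref{sec:van} we suppose that $W(0)=0$ and $W'(0)=0$. This will not restrict the main theorems, since we apply the expansion to $X_1$. The case $W\ne0$ is needed only in Section~\ref{sec:3w}.

For $\xi,\eta\in\mathbb C^D$ and $r,a\in\mathbb C^N$ put
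\begin{gather*}
A(\xi)=V^\alpha(0)\xi_\alpha,\qquad A'_a(\xi)=a^kV^\alpha_{,k}(0)\xi_\alpha,\\
B_{\xi,\eta}(r,a)=A'_a(\xi)r+A'_r(\eta)a+W''(0)(r,a).
\end{gather*}
At $u=\varepsilon ae^{\eta\cdot x}$ we have
\begin{align*}
\ell\big(re^{\xi\cdot x}\big)&=A(\xi)re^{\xi\cdot x}+\varepsilon B_{\xi,\eta}(r,a)e^{(\xi+\eta)\cdot x}+O(\varepsilon^2),\\
P\big(\psi e^{\xi\cdot x}\big)&=\sigma(\xi)\psi e^{\xi\cdot x}+\varepsilon T(\xi,\eta;a)\psi e^{(\xi+\eta)\cdot x}+O(\varepsilon^2).
\end{align*}
The second line defines the matrices $\sigma$ and $T$ of an operator $P$. They are polynomial in $\xi,\eta$, and $T$ is linear in $a$. The terms $\varepsilon^0$ and $\varepsilon^1$ of \eqref{lie} are
\begin{gather}
A(\xi)\sigma(\xi)=\sigma(\xi)A(\xi)^\T,\label{E0}\\
T(\xi,\eta;A(\eta)a)+T(\xi,\eta;a)A(\xi)^\T-A(\xi+\eta)T(\xi,\eta;a)\nonumber\\
\qquad\qquad=B_{\xi,\eta}(\cdot,a)\,\sigma(\xi)+\sigma(\xi+\eta)\,B_{-\xi-\eta,\eta}(\cdot,a)^\T.\label{E1}
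\end{gather}

\subsection{Modes and rigid systems}

The dispersion polynomial is $\Delta(\lambda,\xi)=\det(\lambda-A(\xi))$. We always assume that $A(\xi)$ is diagonalizable for generic $\xi\in\mathbb C^D$. Let $\Omega$ be the Zariski-open set of those $\xi\neq0$ for which the number of distinct eigenvalues is maximal. The product of the distinct irreducible factors of $\Delta$ annihilates $A(\xi)$ and has simple roots over $\Omega$. Hence $A(\xi)$ is diagonalizable on $\Omega$, and its eigenvalues and spectral projectors are locally holomorphic there.

A \emph{wave} is a pair $\kappa=(\lambda,\xi)$ with $\xi\in\Omega$ and $\Delta(\lambda,\xi)=0$. We denote its eigenspace by $E_\kappa$ and its spectral projector by $\Pi_\kappa$. The projector is a rational function of $\kappa$. A \emph{mode} is the set of waves on which a given irreducible factor of $\Delta$ over $\mathbb C$ vanishes. Each wave belongs to exactly one mode, and each mode is a connected complex manifold. A mode is \emph{flat} if its factor is linear, and \emph{simple} if its factor is not repeated. On a simple mode choose right and left eigenvectors $r$, $l$ with $lr=1$. The mode is \emph{genuinely nonlinear} if
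\[
\gamma=l\,A'_r(\xi)\,r
\]
does not vanish identically on it. As usual, $\gamma$ is the derivative of the eigenvalue along its eigenvector.

\begin{Definition}\label{def:det}
Let $\Sigma$ be a mode and $\mathcal S$ a set of modes not containing $\Sigma$. We say that $\Sigma$ is \emph{detected} by $\mathcal S$ if the following holds for all $\kappa=(\lambda,\xi)$ in a Zariski-dense subset of $\Sigma$. For each nonzero $r\in E_\kappa$ there are a wave $\kappa'=(\mu,\eta)$ and a vector $a\in E_{\kappa'}$ such that $\kappa+\kappa'$ is a wave in a mode of $\mathcal S$ and
\[
\Pi_{\kappa+\kappa'}B_{\xi,\eta}(r,a)\neq0 .
\]
\end{Definition}

In other words, each wave of $\Sigma$ produces a wave of $\mathcal S$ in some resonant interaction.

\begin{Definition}\label{def:rigid}
The system \eqref{sys} is \emph{rigid at $u_0$, with index $\nu$}, if the modes of its homogeneous part $u_t=X_1$ at $u_0$ satisfy the following conditions.
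\begin{itemize}
\item[(R1)] Each flat mode is detected by the set of the other modes.
\item[(R2)] The modes can be ordered so that the first $\nu$ are simple and genuinely nonlinear, and each of the others is detected by the set of its predecessors.
\end{itemize}
\end{Definition}

Rigidity depends only on the 1-jet of $V$ at $u_0$.

\begin{Proposition}\label{prop:generic}
Let $D,N\ge2$. If $\Delta$ is irreducible and its mode is genuinely nonlinear, the system is rigid with index $1$. These hypotheses hold on an open dense set of $1$-jets of $V$.
\end{Proposition}

\begin{proof}
There is one mode, which is simple and not flat, so the first claim is clear. Irreducibility is a Zariski-open condition on $A$. It holds for $A(\xi)=\xi_1\sum_{i<N}E_{i,i+1}+\xi_2E_{N,1}$, written in matrix units, because then $\Delta=\lambda^N-\xi_1^{N-1}\xi_2$. The inequality $\gamma\ne0$ at a simple eigenvalue is an open condition. For fixed $A$, the identity $\gamma\equiv0$ defines a linear subspace of the derivatives $V^\alpha_{,k}(0)$. This subspace is proper, since adding $u^k\,\mathrm{Id}$ to $V^1$ changes $\gamma$ by $r^k\xi_1$.
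\end{proof}

\section{Hamiltonian structures of rigid systems}

\subsection{A vanishing property}\label{sec:van}

In the next lemma each $A^{(j)}$ is either $A$ or $A^\T$. An eigenvector of $A^{(j)}(\xi_j)$ with $\xi_j\in\Omega$ determines a wave, and hence a mode.

\begin{Lemma}\label{lem:add}
Let $n\ge2$. Let $q(\xi_1,\dots,\xi_n;a_1,\dots,a_n)\in\mathbb C^N$ be polynomial in the $\xi_j$ and linear in each $a_j$, and suppose that
\begin{equation}\label{add}
A(\xi_1+\dots+\xi_n)\,q=\sum_j q\big(\dots,A^{(j)}(\xi_j)a_j,\dots\big).
\end{equation}
If $q\neq0$ for some $\xi_j\in\Omega$ and some eigenvectors $a_j$ of $A^{(j)}(\xi_j)$, then all the $a_j$ belong to one flat mode $\lambda=c\cdot\xi$, and this value of $q$ is an eigenvector of $A(\sum\xi_j)$ with eigenvalue $c\cdot\sum\xi_j$.
\end{Lemma}

\begin{proof}
Extend the $a_j$ and their eigenvalues $\lambda_j$ holomorphically to small balls around the $\xi_j$, on whose product $q\ne0$. By \eqref{add}, $q$ is an eigenvector with eigenvalue $\sum\lambda_j(\xi_j)$. On a smaller open set we have $\sum\xi_j\in\Omega$, and so $\sum\lambda_j(\xi_j)=\lambda_0(\sum\xi_j)$ for a holomorphic eigenvalue $\lambda_0$. Differentiation gives $d\lambda_i(\xi_i)=d\lambda_j(\xi_j)$ for all $i,j$. The variables are independent and $n\ge2$, so these differentials equal one constant $c$. By homogeneity and analytic continuation, $\lambda_j=c\cdot\xi_j$ on the original balls. In particular $\lambda-c\cdot\xi$ divides $\Delta$.
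\end{proof}

\begin{Proposition}\label{prop:van}
In the setting of Section~{\rm\ref{sec:exp}}, suppose that each flat mode is detected by the other modes. Then every compatible bilinear operator is zero, and so is every compatible operator with $\sigma=0$.
\end{Proposition}

\begin{proof}
Suppose that $Q\ne0$ is of one of these two kinds. Expand it as a power series in $u$, the covectors and their derivatives. Let $n$ be the least number of factors in a nonzero term. It is finite by analyticity, and $n\ge2$ in both cases.

Replace each covector by an exponential $a_je^{\xi_j\cdot x}$ and $u$ by a sum of such exponentials, and keep the part linear in each $a_j$. The terms with $n$ factors give a symbol $q(a_1,\dots,a_n)\not\equiv0$. Those with $n+1$ factors give a symbol $q^+(a_0,a_1,\dots,a_n)$, where $a_0$ is an additional argument coming from $u$. We omit the $\xi_j$ from the notation.

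The linear part of the covering is $u_t=A(\partial)u$, $\psi_t=A(\partial)^\T\psi$. Therefore the terms of \eqref{comp} with $n$ factors give \eqref{add}. With $\xi=\xi_1+\dots+\xi_n$, the terms with $n+1$ factors give
\begin{equation}\label{next}
\sum_{j=0}^nq^+\big(\dots,A^{(j)}(\xi_j)a_j,\dots\big)-A(\xi+\xi_0)q^+
=B_{\xi,\xi_0}\big(q(a_1,\dots,a_n),a_0\big)+R_1+R_2 .
\end{equation}
Here $R_1$ is the sum of the terms obtained from the first one on the right by exchanging $a_0$ with another argument coming from $u$. The sum $R_2$ is produced by the quadratic terms of $u_t$ and $\psi_t$. Each of its terms is a value of $q$ in which two of the arguments $a_0,\dots,a_n$, say $a_i$ and $a_j$, have been merged into one vector with wave vector $\xi_i+\xi_j$.

By Lemma~\ref{lem:add} there is a flat mode $\Sigma$ on whose eigenvectors $q$ does not vanish identically. Take $\kappa=(\lambda,\xi)\in\Sigma$ in the dense set of Definition~\ref{def:det}. Take any wave $\kappa_0=(\mu,\xi_0)$ such that $\kappa+\kappa_0$ lies in a mode $\Sigma'\ne\Sigma$, and any $a_0\in E_{\kappa_0}$. Flat modes are defined by linear equations, so
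\begin{equation}\label{notin}
\kappa_0\notin\Sigma,\qquad\text{and}\qquad\kappa_0\notin\Sigma'\ \text{ if $\Sigma'$ is flat.}
\end{equation}
Choose $\xi_1,\dots,\xi_n$ with sum $\xi$ such that all $\xi_j$ and all $\xi_i+\xi_j$, $0\le i<j\le n$, lie in $\Omega$. Since $n\ge2$ and $\xi\in\Omega$, such choices are dense among those with sum $\xi$. Let $a_1,\dots,a_n$ be eigenvectors in the mode $\Sigma$, and apply $\Pi_{\kappa+\kappa_0}$ to \eqref{next}.

The left-hand side gives zero, because the eigenvalues of the arguments add up to $\lambda+\mu$. In each term of $R_1$, the arguments of $q$ include $a_0$ and at least one eigenvector in $\Sigma$. So $R_1=0$ by Lemma~\ref{lem:add} and \eqref{notin}. In a term of $R_2$, decompose the merged vector into eigenvectors. By Lemma~\ref{lem:add}, a resulting value of $q$ can survive the projection only if $\Sigma'$ is flat and contains all its arguments. But at least one argument is not merged, and it either lies in $\Sigma$ or equals $a_0$. By \eqref{notin}, the projection of $R_2$ is zero. We obtain
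\[
\Pi_{\kappa+\kappa_0}B_{\xi,\xi_0}\big(q(a_1,\dots,a_n),a_0\big)=0 .
\]
By continuity this holds for all $\xi_1,\dots,\xi_n\in\Omega$ with sum $\xi$. Now $q(a_1,\dots,a_n)\in E_\kappa$, and $\kappa_0$, $a_0$ were arbitrary, so detection gives $q(a_1,\dots,a_n)=0$. The admissible $\xi$ are Zariski dense, and the projectors of a flat mode are rational in the wave vector. Hence $q$ vanishes identically on the eigenvectors of $\Sigma$, a contradiction.
\end{proof}

\subsection{Order and uniqueness}

A spectral projector is a polynomial in $A(\xi)$, so \eqref{E0} gives $\Pi_\kappa\sigma=\sigma\Pi_\kappa^\T$. We call $\kappa\mapsto\Pi_\kappa\sigma(\xi)$, $\kappa\in\Sigma$, the \emph{restriction} of $\sigma$ to the mode $\Sigma$. If all its restrictions vanish, then $\sigma=0$. On a simple mode,
\[
\Pi_\kappa\sigma=s\,rr^\T,\qquad s=l\sigma l^\T .
\]

\begin{Proposition}\label{prop:symb}
Let $W=0$, and let $(\sigma,T)$ be a polynomial solution of \eqref{E0}, \eqref{E1}.
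\begin{itemize}
\item[\rm(a)] If $\Sigma$ is detected by $\mathcal S$ and $\sigma$ restricts to zero on the modes of $\mathcal S$, then it restricts to zero on $\Sigma$.
\item[\rm(b)] The restriction of $\sigma$ to a simple, genuinely nonlinear mode is homogeneous of degree one.
\item[\rm(c)] The restrictions of any two solutions to such a mode are linearly dependent over $\mathbb C$.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) Let $\kappa=(\lambda,\xi)\in\Sigma$, let $\kappa'=(\mu,\eta)$ be a wave with $\kappa+\kappa'$ in a mode of $\mathcal S$, and let $a\in E_{\kappa'}$. Apply \eqref{E1} to a covector $\psi$ with $A(\xi)^\T\psi=\lambda\psi$, and multiply by $\Pi_{\kappa+\kappa'}$. The left-hand side vanishes by resonance and the last term by hypothesis. Thus $\Pi_{\kappa+\kappa'}B_{\xi,\eta}(\sigma(\xi)\psi,a)=0$. Since $\sigma(\xi)\psi\in E_\kappa$, detection gives $\sigma\Pi_\kappa^\T=0$ on a Zariski-dense subset of $\Sigma$, and hence on $\Sigma$.

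(b) Work on a small open set of the mode where $\gamma\ne0$. Take $\lambda$, $r$, $l$ holomorphic in $\xi$, with $r$ and $l$ homogeneous of degree zero. For small $\eta$ put $f(\xi,\eta;a)=l(\xi+\eta)T(\xi,\eta;a)l(\xi)^\T$. Multiplying \eqref{E1} by $l(\xi+\eta)$ on the left and by $l(\xi)^\T$ on the right, we get
\begin{gather}
f\big(\xi,\eta;[A(\eta)+\lambda(\xi)-\lambda(\xi+\eta)]a\big)\nonumber\\
\qquad=s(\xi)\,l(\xi+\eta)B_{\xi,\eta}(r(\xi),a)+s(\xi+\eta)\,l(\xi)B_{-\xi-\eta,\eta}(r(\xi+\eta),a).\label{scalar}
\end{gather}
For $\eta=\varepsilon\xi$ and $a=r(\xi)$ the left-hand side is zero, and \eqref{scalar} becomes
\[
0=\gamma\,\big[(1+\varepsilon)s(\xi)-s((1+\varepsilon)\xi)\big].
\]
This proves (b) locally, and hence on the connected mode.

(c) Suppose that $s(\xi)=0$ at a point $\xi$ of the same open set. At this point the terms of \eqref{scalar} linear in $\eta$ are
\begin{equation}\label{transport}
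f\big(\xi,0;[A(\eta)-d\lambda(\eta)]a\big)=-ds(\eta)\;lA'_a(\xi)r .
\end{equation}
Set $\eta=\xi$. Then $d\lambda(\xi)=\lambda$, and $ds(\xi)=s(\xi)=0$ by (b). So the linear form $f(\xi,0;\cdot)$ annihilates the image of $A(\xi)-\lambda$, and it is a multiple of $l$. Next set $a=r$, with $\eta$ arbitrary. Since $lA(\eta)r=d\lambda(\eta)$, equation \eqref{transport} gives $\gamma\,ds(\eta)=0$. Thus $s(\xi)=0$ implies $ds=0$ at $\xi$.

Given two solutions, apply this to the linear combination $\tilde s(\xi)\,s-s(\xi)\,\tilde s$, for each fixed $\xi$. It follows that $\tilde s\,ds=s\,d\tilde s$ on the open set. The two restrictions are therefore linearly dependent there, and by analytic continuation on the whole mode.
\end{proof}

\begin{Theorem}\label{thm:rigid}
Let the system \eqref{sys} be rigid, with index $\nu$, at one point $u_0\in U$.
\begin{itemize}
\item[\rm(i)] Every compatible operator, of any order, has the form \eqref{op}, is skewadjoint, and satisfies the Jacobi identity. Any two compatible operators form a Hamiltonian pair.
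\item[\rm(ii)] A compatible operator is determined by the matrices $g^\alpha(u_0)$. The space of compatible operators has dimension at most $\nu$.
\item[\rm(iii)] Let $X=P\frac{\delta H}{\delta u}$ with $P$ Hamiltonian. If $W=0$, or if $\det(g^\alpha\xi_\alpha)\not\equiv0$, then $X=P\,dh$ for a function $h(u)$.
\end{itemize}
In particular, a rigid system of index $1$ is not bi-Hamiltonian.
\end{Theorem}

\begin{proof}
Let $P\ne0$ be compatible, possibly with complex coefficients. Let $P_m$ be its component of highest degree $m$, which is compatible with $X_1$ by (F4). Its symbol $\sigma$ at $u_0$ is homogeneous of degree $m$, and it is nonzero by (R1) and Proposition~\ref{prop:van}. By (R2) and Proposition~\ref{prop:symb}(a), its restriction to one of the first $\nu$ modes is nonzero. Part (b) then gives $m=1$.

So $P$ has the form \eqref{op}. Moreover, the linear map that sends $P$ to the restrictions of $g^\alpha(u_0)\xi_\alpha$ to the first $\nu$ modes is injective. By part (c) its image has dimension at most $\nu$. This proves (ii).

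By (F3), $P+P^*$ is compatible. Its leading matrices $g^\alpha-(g^\alpha)^\T$ are skewsymmetric, so $s=0$ on every simple mode. By injectivity $P+P^*=0$. If $P$ and $\tilde P$ are compatible, then by (F2) and (F4) the component of highest degree of $[P,\tilde P]$ is compatible with $X_1$. Proposition~\ref{prop:van} shows that $[P,\tilde P]=0$. This proves (i).

In (iii), $P$ is compatible by (F1). Put $\psi=\frac{\delta H}{\delta u}$. The component of degree zero of $\psi$ is $dh$, where $h$ is the component of degree zero of the density. If $W=0$, each homogeneous component of $P$ is compatible, so $\omega=0$ by (ii). The part of degree one of $X=P\psi$ is then $X=P\,dh$.

Suppose instead that $\det(g^\alpha\xi_\alpha)\not\equiv0$, and that the highest derivatives in $\psi$ have order $n\ge1$. The derivatives of order $n+1$ in $X=P\psi$ give
\[
g^\alpha\xi_\alpha\sum_{|J|=n}\frac{\partial\psi}{\partial u_J}\xi^J=0 .
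\]
So the sum vanishes, contrary to the choice of $n$. Hence $\psi=dh$.
\end{proof}

\begin{Remark}
Analyticity in $u$ was used in (i) only to conclude that an operator with zero Taylor series at $u_0$ is zero. Thus (i) also holds for smooth coefficients, provided that the system is rigid at a dense set of points.
\end{Remark}

\subsection{Compatibility and the existence of a Hamiltonian}

A system compatible with a Hamiltonian operator $P$ defines a class in the first Poisson cohomology group of $P$, and this class is the obstruction to the existence of $H$ \cite[Section~3.4]{HC}. The next lemma tests its vanishing at a single point. The first step of the proof is Tsarev's one-dimensional argument \cite{Tsarev}.

\begin{Lemma}\label{lem:ham}
Let $P$ be a Hamiltonian operator \eqref{op} with $\det(g^\alpha(u_0)\xi_\alpha)\not\equiv0$. Let \eqref{sys} be a system compatible with $P$ such that
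\begin{equation}\label{vanish}
V^\alpha(u_0)=0,\qquad W(u_0)=0,\qquad W'(u_0)=0 .
\end{equation}
Then $X=P\,dh$ near $u_0$ for a function $h(u)$.
\end{Lemma}

\begin{proof}
After a linear change of the space variables, $g^1$ is invertible near $u_0$. The operator $g^1\partial_1+b^1_ku^k_1$ is Hamiltonian, so there are coordinates in which $g^1=G$ is constant and symmetric and $b^1=0$ \cite{DN83,DN84}. Conditions \eqref{vanish} do not depend on the coordinates.

Equations \eqref{E0} and \eqref{E1} hold at every point for the parts of degree one of $X$ and $P$, with
\[
\sigma=g^\alpha\xi_\alpha,\qquad T=a^k\big(g^\alpha_{,k}\xi_\alpha+b^\alpha_k\eta_\alpha\big).
\]
Let $e=(1,0,\dots,0)$. Equation \eqref{E0} at $\xi=e$ says that $G^{-1}V^1$ is symmetric. Equation \eqref{E1} at $\xi=0$, $\eta=e$ gives $B_{-e,e}=0$, that is, $V^{i1}_{j,k}=V^{i1}_{k,j}$. Hence $V^1=Gh''$ for a function $h$, which we choose with $dh(u_0)=0$. By \eqref{vanish}, also $h''(u_0)=0$.

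The system $X-P\,dh$ is compatible with $P$ by (F1), and it still satisfies \eqref{vanish}. We show that it is zero. Denote its coefficients again by $V^\alpha$ and $W$, so that now $V^1\equiv0$. Put $\eta=e$ in \eqref{E1}. The left-hand side is homogeneous quadratic in $\xi$, and the right-hand side equals
\[
A'_a(\xi)\sigma(\xi)-(\sigma(\xi)+G)A'_a(\xi)^\T .
\]
The terms linear in $\xi$ give $A'_a=0$. So the $V^\alpha$ are constant, and vanish by \eqref{vanish}. Then \eqref{omega} with $\alpha=1$ says that $W$ is a Killing field of the constant metric $G$. It is therefore affine, and vanishes by \eqref{vanish}.
\end{proof}

\subsection{Necessary and sufficient conditions}

In this subsection $D,N\ge2$, the polynomial $\Delta$ is irreducible at $u_0$, and its mode is genuinely nonlinear. We work in a ball around $u_0$ where this holds at every point.

Form \eqref{E0} and \eqref{E1} for $X_1$ at a point $u$. Let $\mathcal K_u$ be the space of those collections of real matrices $(g^\alpha,b^\alpha_k)$ for which these equations are solved by
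\begin{equation}\label{K}
\sigma=g^\alpha\xi_\alpha,\qquad T=a^k\big[\big(b^\alpha_k+(b^\alpha_k)^\T\big)\xi_\alpha+b^\alpha_k\eta_\alpha\big].
\end{equation}
Comparing coefficients in $\xi$, $\eta$, $a$, we see that $\mathcal K_u$ is the kernel of a finite matrix whose entries are linear in $V^\alpha(u)$ and $V^\alpha_{,k}(u)$.

\begin{Lemma}\label{lem:K}
We have $\dim\mathcal K_u\le1$, and $\det(g^\alpha\xi_\alpha)\not\equiv0$ for every nonzero element of $\mathcal K_u$.
\end{Lemma}

\begin{proof}
If $g=0$, then $T(\xi,\eta;a)\psi$ satisfies \eqref{add} with $n=2$. There is no flat mode, so $T=0$ and $b=0$. There is only one mode, so Proposition~\ref{prop:symb}(c) gives the bound on the dimension. If $g\ne0$, then $s$ vanishes only on a proper subvariety of this irreducible mode. For generic $\xi$ we thus have $\sigma=\sum_js_jr_jr_j^\T$, where the $r_j$ form a basis and all $s_j\neq0$.
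\end{proof}

\begin{Theorem}\label{thm:crit}
Let $D,N\geq2$, and let \eqref{sys} be genuinely nonlinear with irreducible dispersion polynomial at $u_0$. It admits a Hamiltonian formulation near $u_0$, with an operator and a Hamiltonian of any order, if and only if the following conditions hold near $u_0$.
\begin{itemize}
\item[\rm(C1)] $\mathcal K_u\ne0$ for all $u$. Let then $(\hat g,\hat b)$ be any nowhere vanishing analytic section of $\mathcal K$.
\item[\rm(C2)] The linear algebraic equations
\[
\hat g^\alpha_{,k}+\theta_k\hat g^\alpha=\hat b^\alpha_k+(\hat b^\alpha_k)^\T
\]
have a solution $\theta_k$, and $\theta_{k,j}=\theta_{j,k}$.
\item[\rm(C3)] The linear algebraic equations
\[
V^\alpha\hat\omega-\hat\omega(V^\alpha)^\T=W^k\big(\hat b^\alpha_k+(\hat b^\alpha_k)^\T\big)-W'\hat g^\alpha-\hat g^\alpha(W')^\T
\]
have a skewsymmetric solution $\hat\omega$, and $\hat P=\hat g^\alpha\partial_\alpha+\hat b^\alpha_ku^k_\alpha+\hat\omega$ satisfies
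\[
\Lie_X\hat P+\theta_k\big(X^k\,\mathrm{Id}-u^k_\alpha V^\alpha\big)\hat P=0 .
\]
\item[\rm(C4)] There are numbers $y_j$ and $z_{jk}=z_{kj}$ such that, at the point $u_0$,
\[
V^{i\alpha}_k=\hat g^{ij\alpha}z_{jk}+\hat b^{ij\alpha}_ky_j,\qquad
W^i=\hat\omega^{ij}y_j,\qquad
W^i_{,k}=\big(\hat\omega^{ij}_{,k}+\theta_k\hat\omega^{ij}\big)y_j+\hat\omega^{ij}z_{jk}.
\]
\end{itemize}
The solutions $\theta$ and $\hat\omega$ are unique. Conditions {\rm(C1)--(C3)} are equivalent to the existence of a nonzero compatible operator. Up to a constant factor this operator is $e^\varphi\hat P$, where $\varphi_{,k}=\theta_k$.
\end{Theorem}

\begin{proof}
Under (C1), the matrix defining $\mathcal K_u$ has constant rank by Lemma~\ref{lem:K}. So Cramer's rule gives a section $(\hat g,\hat b)$, and $\hat g\ne0$. It follows that $\theta$ is unique. If $\omega$ is skewsymmetric and $A(\xi)\omega=\omega A(\xi)^\T$, then $\omega$ is diagonal in an eigenbasis for generic $\xi$, and hence zero. So $\hat\omega$ is unique. As solutions of injective linear systems with analytic coefficients, $\theta$ and $\hat\omega$ are analytic. For any function $\varphi(u)$, formula \eqref{lie} gives
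\begin{equation}\label{conf}
\Lie_X\big(e^\varphi\hat P\big)=e^\varphi\Big(\Lie_X\hat P+\varphi_{,k}\big(X^k\,\mathrm{Id}-u^k_\alpha V^\alpha\big)\hat P\Big).
\end{equation}

\emph{Necessity.} Let $P\ne0$ be compatible. By Theorem~\ref{thm:rigid}, applied at each point, $P$ is a skewadjoint operator \eqref{op} and $g$ vanishes nowhere. Skewadjointness gives $g^\alpha_{,k}=b^\alpha_k+(b^\alpha_k)^\T$. So the symbols of the part of degree one of $P$ have the form \eqref{K}, and $(g,b)\in\mathcal K_u$. This is (C1).

After multiplying $P$ by a constant we have $(g,b)=e^\varphi(\hat g,\hat b)$ with $\varphi(u_0)=0$. Then (C2) holds with $\theta_k=\varphi_{,k}$. By \eqref{omega} and \eqref{conf}, (C3) holds with $\hat\omega=e^{-\varphi}\omega$.

If the system is Hamiltonian, its operator is nonzero and compatible, so the above applies. By Lemma~\ref{lem:K} and Theorem~\ref{thm:rigid}(iii), $X=P\,dh$. Then (C4) holds with $y=dh(u_0)$ and $z=h''(u_0)$.

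\emph{Sufficiency.} By (C2), $\theta_k=\varphi_{,k}$ for a function with $\varphi(u_0)=0$. By (C3) and \eqref{conf}, $P=e^\varphi\hat P$ is compatible. It is therefore Hamiltonian by Theorem~\ref{thm:rigid}(i). Assume (C4), and take a function $h_0$ with $dh_0(u_0)=y$ and $h_0''(u_0)=z$. The system $X-P\,dh_0$ is compatible with $P$ and satisfies \eqref{vanish}. By Lemmas~\ref{lem:ham} and~\ref{lem:K} it equals $P\,dh$ for some $h$, so $X=P\,d(h_0+h)$.
\end{proof}

\begin{Remark}
Conditions (C1)--(C4) involve the derivatives of $V$ up to order three and of $W$ up to order two. No differential equation has to be solved to check them, and the Jacobi identity is not among them.
\end{Remark}

\section{Examples}

\subsection{Two-component systems in two dimensions}

Consider the systems found in \cite[Proposition~4.2]{HC},
\begin{equation}\label{two}
u_t=(h_u)_x+\epsilon h_v+c_1u_x+c_2u_y,\qquad v_t=(h_v)_y-\epsilon h_u+c_1v_x+c_2v_y,
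\end{equation}
where $h=h(u,v)$ and $\epsilon,c_1,c_2$ are constants. They are compatible with $P=\left(\begin{smallmatrix}\partial_x&\epsilon\\-\epsilon&\partial_y\end{smallmatrix}\right)$. It was observed in \cite{HC} that for $c\neq0$ they are not Hamiltonian with this operator. We can now exclude all other operators.

\begin{Proposition}
Suppose that $h_{uv}\det h''\not\equiv0$ and $h'''\not\equiv0$. Then the only operators compatible with \eqref{two} are the constant multiples of $P$, and \eqref{two} is Hamiltonian if and only if $c_1=c_2=0$.
\end{Proposition}

\begin{proof}
Choose a point where $h_{uv}\det h''\ne0$ and $h'''\ne0$. We have $A(\xi)=\sigma h''+(c\cdot\xi)\mathrm{Id}$ with $\sigma=\operatorname{diag}(\xi_1,\xi_2)$. The discriminant of $\Delta$ in $\lambda$ is $(\xi_1h_{uu}-\xi_2h_{vv})^2+4\xi_1\xi_2h_{uv}^2$. This quadratic form has discriminant $-16h_{uv}^2\det h''\ne0$. So it is not a square, and $\Delta$ is irreducible (cf.~\cite{FK}).

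For generic $\xi$ the covector $l$ is proportional to $r^\T\sigma^{-1}$, so $\gamma$ is a nonzero multiple of $h'''(r,r,r)$. The direction of $r$ is not constant, since otherwise $\lambda$ would be linear in $\xi$. Hence $\gamma\not\equiv0$, and Theorem~\ref{thm:rigid} applies with $\nu=1$.

By part (iii), a Hamiltonian formulation gives $X=P\,d\tilde h$. Then $\sigma(\tilde h''-h'')=(c\cdot\xi)\mathrm{Id}$. So $c\cdot\xi$ is divisible by both $\xi_1$ and $\xi_2$, and $c=0$. For $c=0$ we have $X=P\,dh$.
\end{proof}

\subsection{Gas dynamics}

In terms of the pressure $p$, the velocity $v$ and the entropy $S$, the Euler equations are
\begin{equation}\label{euler}
p_t=-v\cdot\nabla p-K\operatorname{div}v,\qquad v_t=-v\cdot\nabla v-\tau\nabla p,\qquad S_t=-v\cdot\nabla S .
\end{equation}
Here $\tau(p,S)=1/\rho>0$ is the specific volume, $K=-\tau/\tau_p>0$, and $c=\sqrt{K\tau}$ is the speed of sound. In the barotropic case, which includes the shallow water equations, $\tau=\tau(p)$ and the variable $S$ is omitted. In the variables $(\rho,v,S)$ the known Hamiltonian structure \cite{MG} is the case $M=0$ of
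\[
P_M\begin{pmatrix}\psi_\rho\\ \psi_v\\ \psi_S\end{pmatrix}
=\begin{pmatrix}-\operatorname{div}\psi_v\\ -\nabla\psi_\rho+\rho^{-1}(C+M)\psi_v+\rho^{-1}\psi_S\nabla S\\ -\rho^{-1}\nabla S\cdot\psi_v\end{pmatrix},
\qquad C_{ij}=\partial_iv^j-\partial_jv^i .
\]
For a constant skewsymmetric matrix $M$ this operator is also Hamiltonian, since it is obtained from the case $M=0$ by the substitution $v\mapsto v-\frac12Mx$.

In one dimension, polytropic gas dynamics has three Hamiltonian structures of first order \cite{Nutku}. This does not persist in higher dimensions.

\begin{Proposition}\label{prop:euler}
Let $D\ge2$ and $\tau_{pp}\not\equiv0$. In the non-barotropic case let also $\tau_S\not\equiv0$. Then every operator compatible with \eqref{euler} is a constant multiple of $P_{M=0}$.
\end{Proposition}

\begin{proof}
We show that \eqref{euler} is rigid with index $1$ at a point where $\tau_{pp}\tau_S\ne0$. For the barotropic case, delete the last component throughout. We have
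\[
\Delta=(\lambda+v\cdot\xi)^D\big((\lambda+v\cdot\xi)^2-c^2\,\xi\cdot\xi\big).
\]
The quadratic factor is irreducible and defines the acoustic mode. For real $\xi\neq0$ and $n=\xi/|\xi|$, the eigenvalue $-v\cdot\xi-c|\xi|$ has $r=(K,cn,0)$ and $l=\frac12(K^{-1},c^{-1}n,0)$. This gives
\[
\gamma=-\tfrac12c|\xi|(1+K_p)=-\tfrac12c|\xi|\,\tau\tau_{pp}/\tau_p^2\ne0 .
\]

The flat mode has the eigenvectors $r_0=(0,w,\varsigma)$ with $\xi\cdot w=0$, so $A(\xi)$ is generically diagonalizable. It remains to show that this mode is detected by the acoustic one. Take a real $\xi\ne0$; such vectors are Zariski dense. For real $y\perp\xi$ put $\eta=y-\frac12\xi$ and $\zeta=y+\frac12\xi$. Then $|\eta|=|\zeta|=:k$, so the flat wave at $\xi$ and the acoustic wave at $\eta$ add up to the acoustic wave at $\zeta$. Put
\[
\chi=\frac{\eta\cdot\zeta}{k^2}=\frac{4|y|^2-|\xi|^2}{4|y|^2+|\xi|^2}.
\]
With $a=r(\eta)$ we find
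\[
A'_a(\xi)r_0=-ck(\chi-1)\,r_0,\qquad A'_{r_0}(\eta)a=-(w\cdot y)\,a-\varsigma\,(ckK_S,\ K\tau_S\eta,\ 0).
\]
Moreover $l(\zeta)a=\frac12(1+\chi)$ and $l(\zeta)r_0=\frac{w\cdot y}{2ck}$. Therefore
\[
l(\zeta)B_{\xi,\eta}(r_0,a)=-\chi\,(w\cdot y)-\frac{ck\varsigma}{2}\Big(\frac{K_S}{K}+\chi\,\frac{\tau_S}{\tau}\Big).
\]
The first term is odd in $y$ and the second is even. Also, $\chi$ is not constant and $\tau_S\ne0$. So if the sum vanishes for all $y\perp\xi$, then $w=0$ and $\varsigma=0$. Now apply Theorem~\ref{thm:rigid}.
\end{proof}

This also determines which forces preserve a Hamiltonian structure.

\begin{Proposition}
Let $D\ge2$ and $\tau_{pp}\not\equiv0$, and add a term $F(\rho,v)$ to the velocity equation of the barotropic system. A nonzero compatible operator exists if and only if $F=Mv+F_0$, with $M$, $F_0$ constant and $M$ skewsymmetric. The operator is then a multiple of $P_M$.
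\end{Proposition}

\begin{proof}
Let $P\neq0$ be compatible. By (F4) and Proposition~\ref{prop:euler}, we may assume $P=P_{M=0}+\omega$. In the variables $(\rho,v)$ the matrices $g^\alpha$ are constant, and the acoustic left eigenvectors are proportional to $l=(\pm c/\rho,n)$. Contract \eqref{omega} with $\xi_\alpha$, and multiply by $l$ on the left and $l^\T$ on the right. The terms with $\omega$ cancel, and we get
\[
n\cdot\Big(F_\rho\pm\frac c\rho\,F_vn\Big)=0
\]
for all unit vectors $n$. So $F_\rho=0$ and the Jacobian $F_v$ is skewsymmetric, which forces $F=Mv+F_0$.

Conversely, for $F=Mv$ the system is Hamiltonian with the operator $P_M$ and the usual energy. The constant $F_0$ generates a translation of $v$, which preserves $P_M$. Uniqueness follows from Theorem~\ref{thm:rigid}(ii).
\end{proof}

\subsection{The real 3-waves system}\label{sec:3w}

Let $c_1,c_2,c_3\in\mathbb R^D$ be distinct, let $d_1,d_2,d_3$ be nonzero real numbers, and consider
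\begin{equation}\label{3w}
u^i_t=c_i\cdot\nabla u^i+d_i\,u^ju^k,\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}
This system is not rigid, because $V$ is constant. However, Proposition~\ref{prop:van} applies at $u=0$ with $B=W''$.

\begin{Proposition}
Let $0\in U$. If the points $c_1,c_2,c_3$ are not collinear, no nonzero operator is compatible with \eqref{3w}. If \eqref{3w} is Hamiltonian, then $c_1,c_2,c_3$ are multiples of one vector.
\end{Proposition}

\begin{proof}
There are three flat modes $\Sigma_i$. Waves of $\Sigma_j$ at $\xi$ and of $\Sigma_k$ at $\eta$ add up to a wave of $\Sigma_i$ at $\zeta=\xi+\eta\in\Omega$ exactly when
\begin{equation}\label{res}
(c_j-c_k)\cdot\xi=(c_i-c_k)\cdot\zeta .
\end{equation}
For fixed $\xi\in\Omega$, both $\zeta$ and $\eta$ range over affine hyperplanes that miss the origin, so both can be chosen in $\Omega$. The interaction coefficient is $d_i\ne0$. Hence each mode is detected by the others, and a nonzero compatible operator has $\sigma\ne0$.

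By \eqref{E0}, $\sigma=\operatorname{diag}(s_1,s_2,s_3)$. Take the entry $(i,j)$ of \eqref{E1}, with $a$ the $k$-th basis vector. It gives
\begin{equation}\label{MR}
s_j(\xi)/d_j+s_i(\zeta)/d_i=0\qquad\text{whenever \eqref{res} holds.}
\end{equation}
So $s_j$ depends only on $(c_j-c_k)\cdot\xi$, for each of the two indices $k\ne j$. The three relations \eqref{MR} at $\xi=\zeta=0$ give $\sigma(0)=0$. If the $c_i$ are not collinear, $\sigma$ is constant and hence zero. This proves the first claim.

Now let $X=P\frac{\delta H}{\delta u}$ with $P$ Hamiltonian. Then the $c_i$ lie on a line, with direction $e$ say. Give weight one to $u$ and to each $\partial_\alpha$. Since $X$ has weight two, each weight component $P_{[m]}$ of the Taylor series of $P$ is compatible. Its symbol has $s_i=t_id_i(e\cdot\xi)^m$ with real $t_i$. If $m$ is even, \eqref{MR} makes each $t_i$ a negative multiple of each of the other two, so all of them vanish. Thus $P_{[0]}=P_{[2]}=0$. The part of weight two of $X=P\frac{\delta H}{\delta u}$ is therefore $X=P_{[1]}(Zu)$, for a constant matrix $Z$. Its linear terms show that $A(\xi)$ is divisible by $e\cdot\xi$.
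\end{proof}

For the system of \cite[Section~4.2]{HC}, a Hamiltonian formulation is constructed there when the velocities are proportional. Thus the condition obtained in \cite{HC} for operators of type $1{+}0$ is necessary and sufficient for operators of every order defined near $u=0$.

\subsection{The role of the hypotheses}

Neither condition of Definition~\ref{def:rigid} can be dropped from Theorem~\ref{thm:rigid}. If $h$ is quadratic and $h_{uv}\det h''\ne0$, the system \eqref{two} satisfies (R1) but not (R2). It is compatible with $\partial_x^{2m}P$ for every $m$.

The scalar equation $u_t=uu_x+u^2u_y$ satisfies (R2) but not (R1). Put $\mathcal D=D_t-u\partial_x-u^2\partial_y$. The covering is $\mathcal Du=\mathcal D\psi=0$, and the linearized equation is $\mathcal D\phi=(u_x+2uu_y)\phi$. For $f=u$ and $f=\psi$ we have $\mathcal Df_\alpha=u_\alpha(f_x+2uf_y)$. It follows that
\[
u_x\partial_y-u_y\partial_x\qquad\text{and}\qquad\partial_x+2u\partial_y+u_y
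\]
are compatible. The first operator is not of type $1{+}0$. The second is skewadjoint but not Hamiltonian, since for $N=1$ the Jacobi identity requires $g^1b^2=g^2b^1$ \cite{Mokhov}.

\section{Conclusion}

For genuinely nonlinear systems \eqref{sys} with irreducible dispersion relation, we have determined exactly when a local Hamiltonian formulation exists. The structure is unique up to a factor and is of type $1{+}0$. It is obtained from $V$ and $W$ by linear algebra and one quadrature, and the remaining cohomological obstruction is a linear condition at one point. The form of the operator, the Jacobi identity and the bound on the number of structures were proved for all rigid systems, which include multidimensional gas dynamics.

Some cases remain open. The two main theorems do not cover linearly degenerate systems, and it would be interesting to know whether a non-linearizable one with irreducible dispersion relation can have a structure of higher order. We have also not considered nonlocal operators, coefficients that depend on $x$ or $t$, or coefficients that are not polynomial in the derivatives, such as those found in one dimension by Olver and Nutku \cite{ON}. By Theorem~\ref{thm:rigid}, a second structure for a rigid system of index $1$ can only be found in such a larger class.

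\end{document}
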